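\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem*{MainTh}{Theorem \ref{th main}}
\newtheorem*{MainCor}{Corollary \ref{cor main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\Div}{div}

\title{Counting Smooth Structures on Non-Metrizable Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we determine the number of smooth structures on an arbitrary connected non-metrizable Hausdorff smooth manifold $M$. Up to diffeomorphism there are exactly $2^{w(M)}$, where $w(M)$ is the weight of $M$, and this number is attained among structures with the same underlying $C^1$ structure. This extends Nyikos's theorem on the long line to all non-metrizable smooth manifolds. We also show that every such manifold carries a smooth line bundle that is trivial topologically but not smoothly. All results are proved in ZFC.
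\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Differential topology has two basic uniqueness theorems for smooth structures. By a theorem of Whitney \cite{Whi36}, smooth manifolds that are $C^1$ diffeomorphic are diffeomorphic. By the work of Rad\'o, Moise, Munkres and Whitehead, smooth manifolds of dimension at most three that are homeomorphic are diffeomorphic, see \cite{Moi77} and \cite{Mun60}. Both theorems assume that the manifolds are metrizable.

The long line shows that the assumption cannot simply be dropped. H.~and M.~Kneser found inequivalent real analytic structures on it \cite{KK60}. Koch and Puppe \cite{KP68} proved that every $C^1$ structure contains a smooth one, with no countability hypothesis, but that uniqueness fails for the long line. Nyikos then showed that the long ray and the long line have exactly $2^{\aleph_1}$ smooth structures up to diffeomorphism \cite{Nyi92}. Dikshit and Gauld obtained the same number for the long plane, even among structures that are not products \cite{DG12}.

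These arguments rely on the order structure of the long line, and general non-metrizable manifolds look very different. They can be separable, their weight can be as large as $\cont=2^{\aleph_0}$, and simple questions about them can be independent of ZFC, see \cite{Gau99}. To our knowledge, it has remained open whether every non-metrizable smooth manifold, or even every such surface, has a second smooth structure. This is the uniqueness half of the smoothing problem for non-metrizable manifolds. The existence half was raised by Spivak and Nyikos, see \cite{GG10}, and we do not consider it here.

We solve the uniqueness problem by computing the exact number of structures. Recall that the weight $w(M)$ is the least cardinality of a base for the topology of $M$.

\begin{MainTh}
Let $(M,\sigma)$ be a connected non-metrizable smooth manifold. Then $M$ has exactly $2^{w(M)}$ smooth structures up to diffeomorphism. Moreover, there are $2^{w(M)}$ pairwise non-diffeomorphic smooth structures on $M$ that induce the same $C^1$ structure as $\sigma$.
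\end{MainTh}

For the long line this is Nyikos's count $2^{\aleph_1}$, and for the Pr\"ufer surface it gives $2^{\cont}$. Our methods also yield several criteria for metrizability, to be compared with the list in \cite{Gau09}.

\begin{MainCor}
For a connected smooth manifold $(M,\sigma)$ the following are equivalent:
\begin{enumerate}
\item $M$ is metrizable,
\item all smooth structures inducing the same $C^1$ structure as $\sigma$ are diffeomorphic,
\item the sheaf cohomology group $H^1(M,C^\infty)$ vanishes,
\item every topologically trivial smooth real line bundle on $M$ is smoothly trivial.
\end{enumerate}
If $\dim M\leq 3$, they hold if and only if all smooth structures on $M$ are diffeomorphic.
\end{MainCor}

Particular non-paracompact spaces whose sheaves of functions are not acyclic have long been known. The nontrivial tangent bundle of the long line \cite{Mor69} gives one, and another is constructed in \cite{Sch13}. The corollary shows that this happens for every connected non-metrizable smooth manifold.

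Let us describe the proof. A non-metrizable manifold has no immersion into Euclidean space. It does have an \emph{asymptotic immersion}: on each chart there is a sequence of maps into Euclidean spaces, which are eventually immersions near each point, and any two of these sequences eventually agree near each common point. From these we build local lacunary series whose differences are smooth, so that they define a cocycle for a principal $\R$-bundle. We then change the smooth structure so that these series appear in its logarithmic Jacobians. The amplitudes of the series record the immersions themselves. A diffeomorphism between two structures that use different frequencies lets us compare the amplitudes in different charts, with estimates that are uniform on each of countably many classes of charts. This forces $M$ to be second countable.

This argument produces $\cont$ structures. To reach $2^{w(M)}$ we adapt the coding argument behind the weak diamond principle of Devlin and Shelah \cite{DS78}. That argument encodes a function by a countable sequence of objects. We place the $r$th object in the derivatives of order $r+1$, so that a single smooth structure carries the whole sequence. Both parts are needed, since the second gives no information when $2^{w(M)}=\cont$.

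Section \ref{section background} fixes conventions and proves the upper bound. In Section \ref{section immersions} we construct asymptotic immersions, and in Section \ref{section structures} we use them to define a smooth structure $\sigma_z$ for each binary sequence $z$. Section \ref{section rigidity} shows that these structures are pairwise non-diffeomorphic. Section \ref{section counting} contains the coding argument and completes the proof.

\section{Manifolds without a Countable Base} \label{section background}

Manifolds are Hausdorff, have no boundary, and have dimension $n\geq 1$. No countability condition is imposed. A connected manifold is metrizable if and only if it is second countable \cite[Theorem 2]{Gau09}. Throughout, $(M,\sigma)$ is a connected smooth manifold, and smoothness refers to $\sigma$ unless another structure is named.

\begin{Def}
Given smooth structures $\tau,\tau'$ on the same topological manifold and an integer $r\geq1$, we write $\tau\sim_r\tau'$ if the identity is a $C^r$ diffeomorphism between them.
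\end{Def}

By a \textbf{density} we always mean a positive continuous density. Densities depend only on the $C^1$ structure, they pull back along local $C^1$ diffeomorphisms, and the quotient of two of them is a positive function.

The upper bound is elementary. For the long ray it appears in \cite{Nyi92}.

\begin{Lemma} \label{lem upper bound}
There are $\cont$ continuous maps $\R^n\to M$, and $M$ has at most $2^{w(M)}$ smooth structures.
\end{Lemma}

\begin{proof}
Since $M$ is first countable and Hausdorff, the closure of a set of size at most $\cont$ has size at most $\cont$. This closure therefore lies in an open set of size $\cont$. Starting from a point and iterating $\omega_1$ times gives an open set of size $\cont$, which is closed by first countability. Hence $|M|=\cont$, and the first claim follows because $\R^n$ is separable. Every open cover has a subcover of size at most $w(M)$, so a smooth structure is determined by at most $w(M)$ maps $\R^n\to M$. Finally $\cont^{w(M)}=2^{w(M)}$.
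\end{proof}

\section{Asymptotic Immersions} \label{section immersions}

The objects of this section are smooth analogues of the coherent sequences of set theory, for which see \cite{Tod07}.

Call a sequence $(c_m)$ of non-negative numbers \textbf{slow} if for every $\varepsilon>0$ we have $c_m\leq e^{\varepsilon m}$ for all large $m$. Finite sums and products of slow sequences are slow.

\begin{Def} \label{def tame}
Let $U\subseteq M$ be open. A sequence of smooth maps
\[F_m=(F^1_m,\dots,F^m_m):U\to[0,1]^m\subseteq\R^m,\qquad m\geq1,\]
is \textbf{tame} if the following hold in coordinates, for every compact set $C$ lying in a chart of $U$:
\begin{enumerate}
\item for each $r$, the sequence $\|F_m\|_{C^r(C)}$ is slow,
\item there is a slow sequence $(c_m)$ such that, for all large $m$, we have $|v|\leq c_m|dF_m(v)|$ for all tangent vectors $v$ at points of $C$, and
\item there are integers $N_m=o(m)$ such that $F^i_m=0$ on $C$ for $i>N_m$.
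\end{enumerate}
Two sequences are \textbf{coherent} if every point of their common domain has a neighborhood on which their $m$th terms agree for all large $m$. An \textbf{asymptotic immersion} of $U$ is a family of pairwise coherent tame sequences whose domains cover $U$. A \textbf{representative} of it is a tame sequence on an open subset of $U$ that is coherent with every member of the family.
\end{Def}

Tameness is a local condition and does not depend on the coordinates. Two representatives agree, for all large $m$, on a neighborhood of any given compact subset of their common domain.

Every second countable open subset of $U$ carries a representative. Indeed, we can average the members of the family using a locally finite smooth partition of unity on that subset. Near any point, the finitely many sequences involved eventually agree, so their average eventually agrees with each of them.

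\begin{Prop} \label{prop immersion}
The manifold $M$ has an asymptotic immersion.
\end{Prop}

\begin{proof}
Well-order an atlas of charts $\varphi:V\to(0,1)^n$. We choose a tame sequence on each chart by transfinite recursion, keeping the chosen sequences pairwise coherent. Consider a chart $V$, let $U$ be the union of the earlier charts, and let $(G_m)$ be a representative on $U\cap V$ of the asymptotic immersion already constructed on $U$.

Choose smooth functions $\chi_l:V\to[0,1]$ with compact support in $U\cap V$, such that $\chi_{l+1}=1$ near $\operatorname{supp}\chi_l$ and the supports cover $U\cap V$. Let $N^l_m$ be the integers of Definition \ref{def tame}(3) for $(G_m)$ and $\operatorname{supp}\chi_{l+1}$. For fixed $l$ and large $m$, let $\iota:\R^n\to\R^m$ be the inclusion of the coordinates $N^l_m+1,\dots,N^l_m+n$, and put
\[E^l_m=\chi_{l+1}G_m+(1-\chi_l)\,\iota\circ\varphi:V\to[0,1]^m.\]
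The two summands occupy different coordinates. Near a point of $\operatorname{supp}\chi_l$ the first one equals $G_m$, and near any other point the second one equals $\iota\circ\varphi$. Hence we can choose $m_1<m_2<\cdots$ such that for $m\geq m_l$ we have, on all of $V$,
\[\|E^l_m\|_{C^l}\leq e^{m/l},\qquad |v|\leq e^{m/l}|dE^l_m(v)|,\qquad N^l_m+n\leq m/l.\]
Set $E_m=E^l_m$ for $m_l\leq m<m_{l+1}$, and $E_m=0$ for $m<m_1$. This sequence is tame. On each compact subset of $U\cap V$ it eventually equals $G_m$, so it is coherent with all earlier choices.
\end{proof}

From now on we fix an asymptotic immersion of $M$. Let $(F_m)$ be a representative. On a neighborhood of any compact subset of its domain, $F_m$ is an immersion for all large $m$. There we let $g_m$ be the pullback of the Euclidean metric and $\omega_m$ its Riemannian density, and we define
\begin{equation} \label{eq def a q}
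q^i_m=|dF^i_m|^2_{g_m},\qquad a^0_m=\tfrac12+e^{-m}\log\frac{\omega_{m+1}}{\omega_m},\qquad a^j_m=F^j_m\qquad(1\leq i,j\leq m).
\end{equation}
Since $g_m=\sum_i dF^i_m\otimes dF^i_m$, we have
\begin{equation} \label{eq trace}
0\leq q^i_m\leq1,\qquad \sum_{i=1}^m q^i_m=n.
\end{equation}

\begin{Rem} \label{rem slow}
On a compact subset of a chart, $g_m$ and its inverse have slow $C^r$ norms for each $r$. The same then holds, uniformly in $i$ and $j$, for $q^i_m$, for $a^j_m$, for the gradient $\grad_{g_m}F^i_m$, and for $\log(\omega_m/\mu)$, where $\mu$ is any fixed smooth density. In particular $0\leq a^0_m\leq1$ there for large $m$.
\end{Rem}

\section{Oscillating Smooth Structures} \label{section structures}

A \textbf{slot} of \textbf{level} $m\geq1$ is a quadruple $(m,s,i,j)$ with $s\in\{0,1\}^m$, $1\leq i\leq m$ and $0\leq j\leq m$. Number the slots $k=1,2,\dots$ in order of non-decreasing level, and identify each slot with its number. Thus the level of $k$ is at most $k$. Put
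\[\lambda_k=\exp(100^k),\qquad\text{so that}\qquad\lambda_{k+1}=\lambda_k^{100}.\]
Given a representative and a slot $k=(m,s,i,j)$, define two functions and a vector field by
\begin{equation} \label{eq waves}
\begin{gathered}
A_k=a^j_m\,q^i_m,\qquad v_k=\lambda_k^{-2/3}A_k\cos(\lambda_kF^i_m),\\
X_k=\lambda_k^{-5/3}\sin(\lambda_kF^i_m)\,a^j_m\grad_{g_m}F^i_m.
\end{gathered}
\end{equation}
On a compact subset of a chart these are defined for large $k$, and $0\leq A_k\leq1$. By Remark \ref{rem slow}, for each fixed $r$ we have, as $k\to\infty$,
\begin{equation} \label{eq wave estimates}
\|A_k\|_{C^r}\leq\lambda_k^{o(1)},\qquad \|v_k\|_{C^r}\leq\lambda_k^{r-2/3+o(1)},\qquad \|X_k\|_{C^r}\leq\lambda_k^{r-5/3+o(1)}.
\end{equation}
In the coordinate divergence of $X_k$, the term in which the sine is differentiated is exactly $v_k$. Therefore
\begin{equation} \label{eq divergence}
\|\Div X_k-v_k\|_{C^1}\leq\lambda_k^{-2/3+o(1)}.
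\end{equation}

\begin{Def}
For $z\in\{0,1\}^{\N}$, let $K(z)$ be the set of slots $(m,s,i,j)$ in which $s$ is the initial segment $z|m$ of length $m$. A \textbf{$z$-sum} near a point is a function
\[S_z=\sum_{k\in K(z),\ k\geq k_0}v_k,\]
formed from some representative, with $k_0$ so large that all terms are defined on one neighborhood of the point.
\end{Def}

A $z$-sum is continuous by (\ref{eq wave estimates}). By coherence, two $z$-sums differ near any common point by a smooth function. If $z\neq z'$, then $K(z)\cap K(z')$ is finite.

We now realize the $z$-sums as logarithmic Jacobians. We use a $C^1$ limit of faster and faster oscillations, a device familiar from \cite{Nas54}.

\begin{Prop} \label{prop sigma z}
For each $z$ there is a smooth structure $\sigma_z\sim_1\sigma$ on $M$ with the following property. If $\mu_z$ is a $\sigma_z$-smooth density, $\mu$ a smooth density and $S_z$ a $z$-sum near a point, then $\log(\mu_z/\mu)-S_z$ is $C^1$ near that point.
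\end{Prop}

\begin{proof}
Identify a chart with $\R^n$ and choose a representative on it. Let $k_1<k_2<\cdots$ be the elements of $K(z)$ beyond a sufficiently large bound, and put $\Lambda_l=\lambda_{k_l}$. Multiply the fields $X_{k_l}$ by a fixed compactly supported cutoff that equals $1$ on the ball of radius $2$. Let $\Phi^t_l$ be the resulting flows, and let $h_l=\Phi^1_l$. By (\ref{eq wave estimates}) and Gronwall's inequality,
\begin{equation} \label{eq flow}
\|\Phi^t_l-\id\|_{C^r}\leq\Lambda_l^{r-5/3+o(1)}\qquad(0\leq t\leq1,\ r=0,1,2).
\end{equation}
Put $G_l=h_1\circ\dots\circ h_l$. If $k_1$ is large enough, then the displacements of the flows have sum less than $1$, and the chain rule gives $\|DG_l-I\|\leq\frac12$ and $\|D^2G_l\|\leq\Lambda_l$. Hence
\[\|DG_{l+1}-DG_l\|\leq2\Lambda_l\|h_{l+1}-\id\|_{C^0}+2\|Dh_{l+1}-I\|,\]
and the right side is summable. So $G_l$ converges in $C^1$ to a $C^1$ diffeomorphism $H$ of $\R^n$. In the same way the tails $H_l=\lim_{p}h_{l+1}\circ\dots\circ h_p$ exist, and
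\[H=G_l\circ H_l,\qquad \|H_l-\id\|_{C^1}\leq\Lambda_{l+1}^{-2/3+o(1)}.\]

Take the restriction of $H$ to the open unit ball as a new chart of $M$, and do this for all possible choices above. Suppose that two new charts are defined at $x$. For large $k$ their fields $X_k$ agree on a fixed neighborhood of $x$. Late tails move points very little, so the two tails starting at the same sufficiently large slot agree as maps from a neighborhood of $x$ into $M$. Near $x$, each new chart is this common tail followed by a $\sigma$-smooth chart. The transition map is therefore smooth, and we obtain a smooth structure $\sigma_z\sim_1\sigma$.

It remains to show that $\log\det DH-\sum_lv_{k_l}$ is $C^1$ on the unit ball. There, by Liouville's formula,
\[\log\det DH=\sum_l(\log\det Dh_l)\circ H_l=\sum_l\int_0^1(\Div X_{k_l})\circ\Psi_{l,t}\,dt,\qquad\Psi_{l,t}=\Phi^t_l\circ H_l.\]
The maps $\Psi_{l,t}$ satisfy (\ref{eq flow}) for $r=0,1$. Hence, with a constant $C$ independent of $l$ and $t$,
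\[\|v_{k_l}\circ\Psi_{l,t}-v_{k_l}\|_{C^1}\leq C\big(\|v_{k_l}\|_{C^2}\|\Psi_{l,t}-\id\|_{C^0}+\|v_{k_l}\|_{C^1}\|D\Psi_{l,t}-I\|\big)\leq\Lambda_l^{-1/3+o(1)}.\]
Together with (\ref{eq divergence}), this shows that the differences between the integrals and the functions $v_{k_l}$ are summable in $C^1$.
\end{proof}

\section{Distinguishing the Structures} \label{section rigidity}

This section is devoted to the following theorem. The function $\gamma$ in its statement is needed only for the application to line bundles.

\begin{Th} \label{th rigidity}
Let $z\neq z'$. Let $U\subseteq M$ be connected and open, $f:U\to M$ a local $C^1$ diffeomorphism, and $\gamma:U\to\R$ a function. Suppose that near each $x\in U$ the function
\begin{equation} \label{eq hypothesis}
\log\frac{f^*\nu}{\mu}+S_{z'}\circ f-S_z-\gamma
\end{equation}
is Lipschitz, where $\mu$ and $S_z$ are a smooth density and a $z$-sum near $x$, and $\nu$ and $S_{z'}$ are a smooth density and a $z'$-sum near $f(x)$. Then $U$ is second countable.
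\end{Th}

The hypothesis does not depend on the choice of densities or sums. We keep the data of the theorem fixed until the end of its proof.

\subsection{Patches}

\begin{Def}
A \textbf{patch} consists of
\begin{enumerate}
\item the closed unit ball $P$ of a chart $\R^n$ contained in $U$, such that $f$ is injective near $P$ and $f(P)$ lies in a chart,
\item a representative and a smooth density $\mu$ near $P$, and
\item a representative and a smooth density $\nu$ near $f(P)$.
\end{enumerate}
\end{Def}

Every point of $U$ is the center of a patch. We write $d$ for the Euclidean metric of the chart, $B(x,r)$ for closed balls, and $P(m)\subseteq P$ for the concentric closed ball of radius $1-2^{-m}$. The oscillation of a function $u$ on a set $T$ is $\osc_Tu=\sup_Tu-\inf_Tu$.

On a patch, $F_m$ and $\omega_m$ refer to the first representative. Let $\tilde\omega_m$ be the pullback under $f$ of the $m$th density of the second representative, and put
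\[t_m=\log(\omega_m/\mu),\qquad\tilde t_m=\log(\tilde\omega_m/f^*\nu).\]
For slots of a level $m$ with $z|m\neq z'|m$, put
\[(u_k,\alpha_k)=\begin{cases}(v_k,\ A_k)&k\in K(z),\\(-v_k\circ f,\ A_k\circ f)&k\in K(z'),\end{cases}\]
using the first representative in the first line and the second representative in the second.

\begin{Lemma} \label{lem patch}
For each patch there is an $N$ with $z|N\neq z'|N$, such that for all $m\geq N$ and all $k\in K(z)\cup K(z')$ of level $m$, the functions above are defined on a fixed neighborhood of $P$ and satisfy:
\begin{enumerate}
\item[(a)] $F_m$, $t_m$ and $\tilde t_m$ are $e^m$-Lipschitz on $P$,
\item[(b)] $d(x,y)\leq e^m|F_m(x)-F_m(y)|$ whenever $x,y\in P$ and $d(x,y)\leq e^{-m}$,
\item[(c)] $|u_k|\leq\lambda_k^{-2/3}$ on $P$, and $u_k$ is $\lambda_k$-Lipschitz on $P$,
\item[(d)] if $x\in P(m)$ and $B(x,\lambda_k^{-0.92})\subseteq T\subseteq B(x,\lambda_k^{-0.88})$, then
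\[\big|\lambda_k^{2/3}\osc_Tu_k-2\alpha_k(x)\big|\leq\lambda_k^{-0.1}.\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $P$ is convex and $Df$ is bounded on it, (a) and (c) follow from tameness, Remark \ref{rem slow} and (\ref{eq wave estimates}). Taylor's formula gives
\[|F_m(x)-F_m(y)|\geq c_m^{-1}d(x,y)-c'_m\,d(x,y)^2\]
with $(c_m)$ and $(c_m')$ slow, which implies (b) for large $m$.

For (d), write $k=(m,s,i,j)$ and $\lambda=\lambda_k$. The set $T$ lies in $P$, and on $T$ we have $|\alpha_k-\alpha_k(x)|\leq\lambda^{-0.88+o(1)}$. Since $|u_k|\leq\lambda^{-2/3}\alpha_k$, this gives the required upper bound on the oscillation.

The lower bound is trivial if $2\alpha_k(x)\leq\lambda^{-0.1}$, so assume otherwise. Let $y=x$ if $k\in K(z)$, and $y=f(x)$ if $k\in K(z')$. Then $q^i_m(y)\geq A_k(y)\geq\frac12\lambda^{-0.1}$. By Definition \ref{def tame}(2), the Euclidean gradient of $F^i_m$ at $y$ has length at least $\lambda^{-0.05-o(1)}$. Along the segment of length $\lambda^{-0.93}$ that starts at $y$ in the direction of this gradient, the function $\lambda F^i_m$ therefore increases by at least
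\[\lambda^{0.02-o(1)}-\lambda^{-0.86+o(1)},\]
which exceeds $2\pi$ for large $m$. So $\cos(\lambda F^i_m)$ takes both values $\pm1$ on the segment.

If $y=x$, the segment lies in $T$. If $y=f(x)$, it lies in $f(T)$ for large $m$. Indeed, by the inverse function theorem and compactness there is a $c>0$ such that $f(B(x,r))$ contains the ball of radius $cr$ about $f(x)$, for all $x\in P$ and $r\leq c$. In both cases
\[\lambda^{2/3}\osc_Tu_k\geq2\inf_T\alpha_k\geq2\alpha_k(x)-\lambda^{-0.88+o(1)}.\]
All of these estimates are uniform in $x$ and $T$, so (d) holds for large $m$.
\end{proof}

Choose such an $N$ for each patch, and let $K_N$ be the set of slots in $K(z)\cup K(z')$ of level at least $N$. By hypothesis, the function
\begin{equation} \label{eq def L}
L=\log\frac{f^*\nu}{\mu}-\sum_{k\in K_N}u_k-\gamma
\end{equation}
is locally Lipschitz on $P$, hence $J$-Lipschitz on $P$ for some integer $J$. We call $(N,J)$ the \textbf{type} of the patch. There are only countably many types.

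\subsection{Comparing Patches of the Same Type}

On the intersection of two patches the representatives agree from some level onward, but this level depends on the pair. We now show that they nearly agree from a level that depends only on the type.

\begin{Prop} \label{prop comparison}
For each type there is an $\varepsilon\in(0,1)$ with the following property. Call the open ball of radius $\varepsilon$ about the center of a patch of this type its \textbf{core}. If $P$ and $P'$ have this type and their cores meet, then the core of $P'$ lies in $P$.
\end{Prop}

\begin{proof}
We mark all objects belonging to $P'$ with a prime, and put
\[\Omega_m=P(m)\cap P'(m),\qquad D_m=\log(\omega_m/\omega'_m),\qquad\tilde D_m=\log(\tilde\omega_m/\tilde\omega'_m).\]
For $m\geq2$ let $\delta_m=\lambda_l^{-1}$, where $l$ is the last slot of level $m-1$. For every slot $k$ of level $m$ we then have
\begin{equation} \label{eq delta}
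\delta_{m+1}\leq\lambda_k^{-1}\leq\delta_m^{100},\qquad\delta_m\leq\exp(-100^{m-1}).
\end{equation}
Consider the statement
\begin{equation*}
|F_m-F'_m|\leq\delta_m,\qquad|D_m|\leq\delta_m,\qquad|\tilde D_m|\leq\delta_m\qquad\text{on }\Omega_m.\tag{$I_m$}
\end{equation*}
The sets $P\cap P'$ and $f(P\cap P')$ are compact. By coherence, the three quantities vanish for all sufficiently large $m$, so $(I_m)$ holds for such $m$.

We show that $(I_{m+1})$ implies $(I_m)$ for all $m\geq m_0$. Here $m_0\geq\max(N,4)$ is chosen so that the numerical inequalities below hold, and by (\ref{eq delta}) it can be taken to depend only on $(N,J)$. So assume $(I_{m+1})$ and fix $x\in\Omega_m$.

\emph{Step 1: comparing balls.} We claim that if $\delta_{m+1}\leq r\leq e^{-5m}$, then
\begin{equation} \label{eq balls}
B(x,r)\subseteq\Omega_{m+1}\cap B'(x,e^{3m}r),\qquad B'(x,r)\subseteq\Omega_{m+1}\cap B(x,e^{3m}r).
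\end{equation}
By symmetry it is enough to prove the first inclusion. Since $e^{3m}r\leq e^{-m-1}\leq2^{-m-1}$, the set $Y=B(x,r)\cap B'(x,e^{3m}r)$ lies in $\Omega_{m+1}$. It contains $x$, and it is closed because $M$ is Hausdorff. For $y\in Y$, Lemma \ref{lem patch}(a),(b) and $(I_{m+1})$ give
\[d'(x,y)\leq e^{m+1}|F'_{m+1}(x)-F'_{m+1}(y)|\leq e^{m+1}\big(e^{m+1}r+2\delta_{m+1}\big)<e^{3m}r.\]
So $Y$ is also open in the connected set $B(x,r)$. Hence $Y=B(x,r)$, as claimed.

\emph{Step 2: comparing amplitudes.} Let $k\in K_N$ have level $m$, and put $\lambda=\lambda_k$ and $T=B(x,\lambda^{-0.9})$. Since $e^{3m}\leq\lambda^{0.02}$, applying (\ref{eq balls}) with $r=\lambda^{-0.9}$ and $r=\lambda^{-0.92}$ gives
\[T\subseteq\Omega_{m+1},\qquad B'(x,\lambda^{-0.92})\subseteq T\subseteq B'(x,\lambda^{-0.88}).\]
Thus Lemma \ref{lem patch}(d) applies to $T$ in both patches, and $T$ has diameter at most $2\lambda^{-0.88}$ in both metrics. When we subtract the two instances of (\ref{eq def L}), the function $\gamma$ cancels, and on $P\cap P'$ we obtain
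\[\sum_{l\in K_N}(u_l-u'_l)=(t_{m+1}-t'_{m+1}-D_{m+1})-(\tilde t_{m+1}-\tilde t'_{m+1}-\tilde D_{m+1})-(L-L').\]
The oscillation of the right side on $T$ is at most
\[(4e^{m+1}+2J)\cdot2\lambda^{-0.88}+4\delta_{m+1}.\]
On the left side we use Lemma \ref{lem patch}(c). Since $\sum_{l<k}\lambda_l\leq2\lambda^{0.01}$, the terms with $l<k$ have total oscillation at most $8\lambda^{-0.87}$. The terms with $l>k$ have total oscillation at most $4\sum_{l>k}\lambda_l^{-2/3}\leq\lambda^{-1}$. Consequently
\[|\osc_Tu_k-\osc_Tu'_k|\leq\osc_T(u_k-u'_k)\leq\lambda^{-0.8}.\]
Lemma \ref{lem patch}(d) now yields
\begin{equation} \label{eq amplitudes}
|\alpha_k(x)-\alpha'_k(x)|\leq\lambda^{-0.1}+\tfrac12\lambda^{2/3-0.8}\leq2\lambda^{-0.1}\leq2\delta_m^{10}.
\end{equation}

\emph{Step 3: comparing the representatives at level $m$.} Fix $j$ and sum (\ref{eq amplitudes}) over the slots $(m,z|m,i,j)$ with $1\leq i\leq m$. By (\ref{eq trace}) and (\ref{eq waves}),
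\[|a^j_m(x)-(a^j_m)'(x)|\leq2m\delta_m^{10}\qquad(0\leq j\leq m).\]
The cases $j\geq1$ give $|F_m(x)-F'_m(x)|\leq2m^2\delta_m^{10}\leq\delta_m$. By (\ref{eq def a q}) we have $D_m=D_{m+1}-e^m\big(a^0_m-(a^0_m)'\big)$, so the case $j=0$ gives
\[|D_m(x)|\leq\delta_{m+1}+2me^m\delta_m^{10}\leq\delta_m.\]
The same computation with the slots $(m,z'|m,i,0)$ gives $|\tilde D_m(x)|\leq\delta_m$. This proves $(I_m)$.

By descending induction, $(I_m)$ holds for all $m\geq m_0$. In particular (\ref{eq balls}) holds for $m=m_0$. Put $\varepsilon=\frac12e^{-5m_0}$. If $x$ lies in both cores, then $x\in\Omega_{m_0}$, and the core of $P'$ is contained in $B'(x,2\varepsilon)\subseteq\Omega_{m_0+1}\subseteq P$.
\end{proof}

We finish with a standard argument of Poincar\'e--Volterra type, compare the criteria involving stars of points in \cite{Gau09}.

\begin{proof}[Proof of Theorem \ref{th rigidity}]
The cores form an open cover of $U$. By Proposition \ref{prop comparison}, the union of all cores containing a given point lies in countably many patches, one for each type.

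Let $U_0$ be a core. Suppose that $U_l\subseteq U$ is open and second countable, and choose a countable dense subset of it. Every core meeting $U_l$ contains a point of this subset. So there is a second countable open set $U_{l+1}\subseteq U$ containing every core that meets $U_l$. The union $\bigcup_lU_l$ is open and contains every core that it meets, hence it is closed in $U$. It therefore equals $U$, and $U$ is second countable.
\end{proof}

\subsection{Consequences}

\begin{Cor} \label{cor continuum}
Let $z\neq z'$. Every connected open subset of $(M,\sigma_z)$ that admits a local $C^2$ diffeomorphism into $(M,\sigma_{z'})$ is metrizable. In particular, if $M$ is not metrizable, then the $\cont$ structures $\sigma_z$ are pairwise non-diffeomorphic.
\end{Cor}

\begin{proof}
Such a map $f$ is a local $C^1$ diffeomorphism for $\sigma$. If $\mu_z$ and $\nu_{z'}$ are local densities that are smooth for $\sigma_z$ and $\sigma_{z'}$ respectively, then $\log(f^*\nu_{z'}/\mu_z)$ is $C^1$. By Proposition \ref{prop sigma z}, the function (\ref{eq hypothesis}) with $\gamma=0$ is then $C^1$, and Theorem \ref{th rigidity} applies.
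\end{proof}

\begin{Cor} \label{cor bundles}
If $M$ is not metrizable, then $H^1(M,C^\infty)\neq0$, and $M$ carries a smooth real line bundle that is topologically trivial but not smoothly trivial.
\end{Cor}

\begin{proof}
Fix $z\neq z'$. Cover $M$ by open sets $O_a$ on each of which a difference $R_a=S_{z'}-S_z$ is defined. The functions $R_a-R_b$ form a smooth cocycle. Suppose that $R_a-R_b=h_a-h_b$ with each $h_a$ smooth on $O_a$. Then the functions $R_a-h_a$ glue to a function $\gamma$ on $M$, and Theorem \ref{th rigidity} with $f=\id$ shows that $M$ is second countable. This is a contradiction, so the cocycle defines a nontrivial smooth principal $\R$-bundle, that is, a nonzero class in $H^1(M,C^\infty)$.

The line bundle with transition functions $e^{R_a-R_b}$ has the continuous nowhere zero section $(e^{R_a})$. A smooth nowhere zero section $(s_a)$ would give functions $h_a=\log|s_a|$ as above, so none exists.
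\end{proof}

\section{The Exact Number of Smooth Structures} \label{section counting}

\subsection{Extensions and Limits}

We use two standard facts about the strong $C^r$ topology, $1\leq r<\infty$, from \cite[Chapter 2, \S\S1--2]{Hir76}.
\begin{enumerate}
\item[(W1)] Every $C^r$ diffeomorphism between second countable smooth manifolds can be approximated in the strong $C^r$ topology by smooth diffeomorphisms.
\item[(W2)] If $U\subseteq\R^n$ is open, then every $C^r$ diffeomorphism of $U$ that is close enough to the identity in the strong $C^r$ topology extends by the identity to a $C^r$ diffeomorphism of $\R^n$.
\end{enumerate}
They give the classical method of extending a smooth structure over a chart. We need many essentially different extensions.

\begin{Lemma} \label{lem extensions}
Let $r\geq1$, let $\tau$ be the standard structure of $\R^n$, and let $p$ be a frontier point of an open set $U\subseteq\R^n$. Let $\rho$ be a smooth structure on $U$ with $\rho\sim_r\tau|_U$. Then $\rho$ extends to smooth structures $\rho_t\sim_r\tau$ on $\R^n$, for $t\in[0,1]$, with the following property. If a $C^{r+1}$ map from an open neighborhood $O$ of $p$ in $(\R^n,\rho_t)$ to $(\R^n,\rho_{t'})$ is the identity on $O\cap U$, then $t=t'$.
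\end{Lemma}

\begin{proof}
By (W1) and (W2) there is a $C^r$ diffeomorphism $g$ of $\R^n$ that is the identity off $U$ and restricts to a smooth diffeomorphism $(U,\rho)\to(U,\tau)$.

Choose disjoint closed balls in $U$ with centers $y_l\to p$ and radii $s_l\leq2^{-l}$. Choose a smooth function $b$ supported in the open unit ball, with $|Db|\leq\frac12$ and $b(x)=cx_1^{r+1}$ near $0$ for some $c>0$. Put
\[\theta_t(x)=x+t\sum_ls_l^{r+1/2}\,b\Big(\frac{x-y_l}{s_l}\Big)e_1.\]
The series converges in $C^r$ and $\|D\theta_t-I\|\leq\frac12$. So $\theta_t$ is a $C^r$ diffeomorphism of $\R^n$, equal to the identity off $U$. It is smooth on $U$, since the balls accumulate only at $p\notin U$. Let $\rho_t$ be the structure with global chart $\theta_t\circ g$. It extends $\rho$, and $\rho_t\sim_r\tau$.

In these charts, a map as in the statement becomes a $C^{r+1}$ map near $p$ that agrees with $\theta_{t'}\circ\theta_t^{-1}$ on $U$. But
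\[\partial_1^{r+1}(\theta_{t'}\circ\theta_t^{-1})(y_l)=(r+1)!\,c\,(t'-t)\,s_l^{-1/2}e_1,\]
and this is unbounded as $l\to\infty$ unless $t=t'$.
\end{proof}

\begin{Lemma} \label{lem limit}
Let $\tau_1,\tau_2,\dots$ be smooth structures on $M$ with $\tau_{r+1}\sim_r\tau_r$ for all $r$. Then there is a smooth structure $\tau_\infty$ with $\tau_\infty\sim_r\tau_r$ for all $r$.
\end{Lemma}

\begin{proof}
Let $\varphi_1:O\to\R^n$ be a $\tau_1$-chart, and let $Q\subseteq O$ be a closed coordinate ball. For each $s$ fix a $C^s$ norm $\|\cdot\|_s$ on $Q$ with respect to $\tau_s$, using the chart $\varphi_1$ when $s=1$. A $\tau_r$-smooth map is $C^r$ for $\tau_{r+1}$, so it can be approximated on $Q$ in $C^r$ by $\tau_{r+1}$-smooth maps. Hence we can recursively choose $\tau_{r+1}$-smooth maps $\varphi_{r+1}:O\to\R^n$ with
\[\|\varphi_{r+1}-\varphi_r\|_s\leq2^{-r-1}\qquad(1\leq s\leq r).\]
On the interior of $Q$, the limit $\varphi$ is $C^s$ for $\tau_s$ for every $s$, and $\|D(\varphi\circ\varphi_1^{-1})-I\|\leq\frac12$. Thus $\varphi$ is a $C^s$ chart for $\tau_s$ for every $s$. Charts with this property cover $M$, and their transition maps are $C^s$ for every $s$. They define $\tau_\infty$.
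\end{proof}

\subsection{Coding Functions by Smooth Structures}

Suppose that $M$ is not metrizable. We recursively choose open sets $V_\beta$ diffeomorphic to $\R^n$, and write $M_\beta=\bigcup_{\alpha<\beta}V_\alpha$. The set $V_0$ is arbitrary. If $\beta>0$ and $M_\beta\neq M$, then $M_\beta$ has a frontier point $p_\beta$ by connectedness, and we choose $V_\beta$ containing it. The process stops at an ordinal $\kappa$ with $M_\kappa=M$. Since $w(M)$ is uncountable, $|\kappa|\geq w(M)$. Let $\mathcal E$ be the set of all functions $\eta:\kappa\setminus\{0\}\to[0,1]$, so that $|\mathcal E|\geq2^{w(M)}$.

If $\tau\sim_1\sigma$, then $(V_\beta,\tau)$ is diffeomorphic to $\R^n$ by (W1). So for $\beta>0$, Lemma \ref{lem extensions} applies to its open subset $V_\beta\cap M_\beta$ and the point $p_\beta$. We fix, once and for all, one family $(\rho_t)$ of extensions for each possible quadruple $(r,\beta,\tau|_{V_\beta},\rho)$.

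\begin{Def}
Given $r\geq1$, $\tau\sim_1\sigma$ and $\eta\in\mathcal E$, define a smooth structure $T_r(\tau,\eta)\sim_r\tau$ on $M$ by recursion. On $V_0$ it equals $\tau$. If it has been defined on $M_\beta$, and $\rho$ is its restriction to $V_\beta\cap M_\beta$, then we extend it over $V_\beta$ by $\rho_{\eta(\beta)}$. At limit ordinals we take unions.
\end{Def}

By construction, the restriction of $T_r(\tau,\eta)$ to $M_\beta$ depends only on $\tau|_{M_\beta}$ and on the values of $\eta$ below $\beta$.

\begin{Lemma} \label{lem decode}
Let $0<\beta<\kappa$. Suppose that $\tau=\tau'$ on $M_{\beta+1}$ and that $\eta=\eta'$ below $\beta$. Let $f$ and $f'$ be $C^{r+1}$ diffeomorphisms from $(M,T_r(\tau,\eta))$ and $(M,T_r(\tau',\eta'))$ to the same manifold. If $f=f'$ on $M_\beta$, then $\eta(\beta)=\eta'(\beta)$.
\end{Lemma}

\begin{proof}
On $V_\beta$ the two structures are the members $\rho_{\eta(\beta)}$ and $\rho_{\eta'(\beta)}$ of one family. The $C^{r+1}$ map $(f')^{-1}\circ f$ is the identity on $M_\beta$. It therefore fixes $p_\beta$ and sends a neighborhood of $p_\beta$ into $V_\beta$. Now apply Lemma \ref{lem extensions}.
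\end{proof}

In the next proof, each term of a sequence encodes the map attached to the preceding term. This device comes from \cite{DS78}.

\begin{Prop} \label{prop coding}
Let $M$ be non-metrizable, and let $\mathcal S$ be the set of diffeomorphism classes of smooth structures $\tau\sim_1\sigma$. Then $2^{w(M)}\leq\cont\cdot|\mathcal S|$.
\end{Prop}

\begin{proof}
For each $r$, choose one manifold in each $C^{r+1}$ diffeomorphism class of smooth structures on $M$. By Lemma \ref{lem upper bound}, we can also choose for each $\beta$ an injection $e_\beta$ from the set of continuous maps $V_\beta\to M$ into $[0,1]$.

Let $\eta\in\mathcal E$. Starting from $\tau_1=\sigma$ and $\eta_1=\eta$, we define structures $\tau_r$ and functions $\eta_r\in\mathcal E$ recursively. Put $\tau_{r+1}=T_r(\tau_r,\eta_r)$. Let $Y_r$ be the chosen manifold in the $C^{r+1}$ class of $\tau_{r+1}$, choose a $C^{r+1}$ diffeomorphism $f_r:(M,\tau_{r+1})\to Y_r$, and set
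\begin{equation} \label{eq code}
\eta_{r+1}(\beta)=e_\beta(f_r|_{V_\beta}).
\end{equation}
Let $\tau_\infty\sim_1\sigma$ be given by Lemma \ref{lem limit}. Since $\tau_\infty\sim_{r+1}\tau_{r+1}$, the class $[\tau_\infty]\in\mathcal S$ determines every $Y_r$. There are at most $\cont$ possible sequences $(f_r|_{V_0})_{r\geq1}$, so it suffices to show that
\[\eta\longmapsto\big([\tau_\infty],\,(f_r|_{V_0})_{r\geq1}\big)\]
is injective.

Suppose that $\eta$ and $\eta'$ have the same image, and mark the objects built from $\eta'$ with a prime. Then $Y_r=Y'_r$ for all $r$. We show by induction on $1\leq\beta\leq\kappa$ that, for all $r$ simultaneously,
\[\eta_r=\eta'_r\ \text{ below }\beta,\qquad f_r=f'_r\ \text{ on }M_\beta.\]
This holds for $\beta=1$ by assumption, and it passes to limit ordinals.

Assume that it holds for some $\beta<\kappa$. If $\tau_r=\tau'_r$ on $M_{\beta+1}$, then Lemma \ref{lem decode} gives $\eta_r(\beta)=\eta'_r(\beta)$, and hence $\tau_{r+1}=\tau'_{r+1}$ on $M_{\beta+1}$. Since $\tau_1=\tau'_1$, induction on $r$ shows that $\eta_r(\beta)=\eta'_r(\beta)$ for every $r$. By (\ref{eq code}) it follows that $f_r=f'_r$ on $V_\beta$ for every $r$. This is the statement for $\beta+1$.

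Taking $\beta=\kappa$ and $r=1$ gives $\eta=\eta'$.
\end{proof}

The results announced in the introduction now follow.

\begin{Th} \label{th main}
Let $(M,\sigma)$ be a connected non-metrizable smooth manifold. Then $M$ has exactly $2^{w(M)}$ smooth structures up to diffeomorphism. Moreover, there are $2^{w(M)}$ pairwise non-diffeomorphic smooth structures on $M$ that induce the same $C^1$ structure as $\sigma$.
\end{Th}

\begin{proof}
Corollary \ref{cor continuum} gives $|\mathcal S|\geq\cont$. Hence Proposition \ref{prop coding} gives $2^{w(M)}\leq\cont\cdot|\mathcal S|=|\mathcal S|$. The upper bound is Lemma \ref{lem upper bound}.
\end{proof}

\begin{Cor} \label{cor main}
For a connected smooth manifold $(M,\sigma)$ the following are equivalent:
\begin{enumerate}
\item $M$ is metrizable,
\item all smooth structures inducing the same $C^1$ structure as $\sigma$ are diffeomorphic,
\item the sheaf cohomology group $H^1(M,C^\infty)$ vanishes,
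\item every topologically trivial smooth real line bundle on $M$ is smoothly trivial.
\end{enumerate}
If $\dim M\leq 3$, they hold if and only if all smooth structures on $M$ are diffeomorphic.
\end{Cor}

\begin{proof}
Suppose that $M$ is metrizable. Then (2) follows from (W1), while (3) and (4) follow from the existence of smooth partitions of unity. Uniqueness in dimensions at most three is the classical theorem, see \cite{Moi77} and \cite{Mun60}. If $M$ is not metrizable, then all of these statements fail by Theorem \ref{th main} and Corollary \ref{cor bundles}.
\end{proof}

\begin{thebibliography}{Mun60}

\bibitem[DS78]{DS78} K. J. Devlin and S. Shelah, \emph{A weak version of $\diamondsuit$ which follows from $2^{\aleph_0}<2^{\aleph_1}$}, Israel J. Math. 29 (1978), 239--247.

\bibitem[DG12]{DG12} S. Dikshit and D. Gauld, \emph{Exotic differential structures in dimension 2}, arXiv:1211.4900.

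\bibitem[GG10]{GG10} A. Gabard and D. Gauld, \emph{Jordan and Schoenflies in non-metrical analysis situs}, arXiv:1010.2416.

\bibitem[Gau99]{Gau99} D. Gauld, \emph{Manifolds at and beyond the limit of metrisability}, Geom. Topol. Monogr. 2 (1999), 125--133.

\bibitem[Gau09]{Gau09} D. Gauld, \emph{Metrisability of manifolds}, arXiv:0910.0885.

\bibitem[Hir76]{Hir76} M. W. Hirsch, \emph{Differential Topology}, Graduate Texts in Mathematics 33, Springer, 1976.

\bibitem[KK60]{KK60} H. Kneser and M. Kneser, \emph{Reell-analytische Strukturen der Alexandroff-Halbgeraden und der Alexandroff-Geraden}, Arch. Math. 11 (1960), 104--106.

\bibitem[KP68]{KP68} W. Koch and D. Puppe, \emph{Differenzierbare Strukturen auf Mannigfaltigkeiten ohne abz\"ahlbare Basis}, Arch. Math. 19 (1968), 95--102.

\bibitem[Moi77]{Moi77} E. E. Moise, \emph{Geometric Topology in Dimensions 2 and 3}, Graduate Texts in Mathematics 47, Springer, 1977.

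\bibitem[Mor69]{Mor69} J. A. Morrow, \emph{The tangent bundle of the long line}, Proc. Amer. Math. Soc. 23 (1969), 458.

\bibitem[Mun60]{Mun60} J. R. Munkres, \emph{Obstructions to the smoothing of piecewise-differentiable homeomorphisms}, Ann. of Math. 72 (1960), 521--554.

\bibitem[Nas54]{Nas54} J. Nash, \emph{$C^1$ isometric imbeddings}, Ann. of Math. 60 (1954), 383--396.

\bibitem[Nyi92]{Nyi92} P. J. Nyikos, \emph{Various smoothings of the long line and their tangent bundles}, Adv. Math. 93 (1992), 129--213.

\bibitem[Sch13]{Sch13} S. Schr\"oer, \emph{Pathologies in cohomology of non-paracompact Hausdorff spaces}, arXiv:1309.2524.

\bibitem[Tod07]{Tod07} S. Todorcevic, \emph{Walks on Ordinals and Their Characteristics}, Progress in Mathematics 263, Birkh\"auser, 2007.

\bibitem[Whi36]{Whi36} H. Whitney, \emph{Differentiable manifolds}, Ann. of Math. 37 (1936), 645--680.

\end{thebibliography}

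\end{document}
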